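\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Lower bounds for parametric linear programming and shadows of polytopes beyond deformed products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest number of vertices that a planar projection of a $d$-polytope with $n$ facets can have, for fixed even $d=2k$. This number governs the worst case of linear programming with a parametric objective. The deformed products of Amenta and Ziegler give about $(n/k)^k$ vertices, while the Upper Bound Theorem allows about $n^k/k!$. We show that deformed products of polygons are not asymptotically optimal in any even dimension $d\ge4$. In dimension four, an explicit program with $n$ constraints passes through at least $\lfloor (n-2)^2/3\rfloor$ optimal bases, which raises the leading constant from $1/4$ to $1/3$. In dimension $2k$ the constant improves by the factor $(4/3)^{\lfloor k/2\rfloor}$. The same bounds hold for the number of simplices of a Delaunay triangulation in $\R^{d-1}$ that one line can cross. We do not determine the optimal constant, which in dimension four now lies between $1/3$ and $1/2$.
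\end{abstract}

\section{Introduction}

The subject of this paper is the parametric linear program
\begin{equation}\label{plp}
\begin{array}{ll}
\mbox{Minimize}&(c+\tau c')^\top x,\\
\mbox{subject to}&a_i+v_i^\top x\ge0,\quad i=1,\dots,n,
\end{array}
\end{equation}
where $x,c,c',v_i\in\R^d$, $a_i\in\R$, and $\tau$ is a real parameter. As $\tau$ varies, the minimizers trace the boundary of the \emph{shadow} of the feasible set, that is, of its image under $x\mapsto(c^\top x,c'^\top x)$. The pivot rule of Gass and Saaty \cite{GS} follows this path, and bounds on the size of shadows underlie the average-case and smoothed analyses of the simplex method \cite{Borgwardt,ST}. We write $M_d(n)$ for the largest number of vertices of a planar linear image of a $d$-polytope with at most $n$ facets.

When $d$ grows with $n$, shadows can be exponentially large \cite{Murty,Goldfarb}. For fixed $d$, the order of magnitude $M_d(n)=\Theta(n^{\lfloor d/2\rfloor})$ was established by Amenta and Ziegler \cite{AZ}, who left open how close $M_d(n)$ comes to the Upper Bound Theorem \cite{McMullen}. In even dimension their polytopes are deformed products of $k=d/2$ polygons, and the two results give
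\begin{equation}\label{old}
(1-o(1))\frac{n^k}{k^k}\ \le\ M_{2k}(n)\ \le\ (1+o(1))\frac{n^k}{k!}.
\end{equation}
Shewchuk \cite{Shewchuk} later obtained the same order of magnitude in a more restricted setting, by showing that a line can cross $\Theta(n^2)$ tetrahedra of a Delaunay triangulation in $\R^3$, and correspondingly many simplices in higher dimensions. To our knowledge, no leading constant larger than that of the product construction has been published in even dimension.

The situation is different for monotone paths, which need not follow the boundary of a shadow. Pfeifle \cite{Pfeifle} showed that in dimension four they attain the Upper Bound Theorem exactly, although exact attainment fails in dimension six \cite{PZ}. For shadows in dimension four, \eqref{old} leaves a factor of two, between $n^2/4$ and $n^2/2$.

Here we decide whether the product construction has the optimal leading constant. The answer is negative in every even dimension $d\ge4$. For each fixed $k\ge2$ we prove that
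\begin{equation}\label{new}
M_{2k}(n)\ \ge\ \Big(\frac43\Big)^{\lfloor k/2\rfloor}\frac{n^k}{k^k}-O(n^{k-1}),
\end{equation}
and that the same bound holds for Shewchuk's problem in $\R^{2k-1}$. In particular, $M_4(n)\ge n^2/3-O(n)$. This falls short of determining the leading constant, since we do not improve the upper bound in \eqref{old}.

The gain has a simple source. In a deformed product of two polygons, the constraints are divided into two classes. The path advances slowly through the first class, and at each step it sweeps through all of the second. In our program, a constraint can play both parts: it is swept during the early steps, and later it is one of the two slow constraints under which the remaining ones are swept. Two standard devices are used as well. One is the use of rapidly increasing scales. The other is an alternating deformation that makes a path run back and forth, which goes back to Klee and Minty \cite{KM} and is also the mechanism of \cite{AZ}.

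Section 2 states the optimality condition that we verify and relates it to shadows and Delaunay triangulations. Section 3 contains the constructions and their analysis, and Section 4 closes with what remains open.\\

{\bf Notation.} The \emph{slack} of the $i$-th constraint of \eqref{plp} at $x$ is $a_i+v_i^\top x$, and $v_i$ is its \emph{normal}. For $x\in\R^d$ we put $\bar x:=(x_3,\dots,x_d)$ and
\[
q_x(z):=z^2+x_2z+x_1.
\]
The first unit vector is $e_1$, and $\|\cdot\|$ is the Euclidean norm. Asymptotic statements refer to $n\to\infty$ with the dimension fixed.

\section{Optimality condition}

All of our lower bounds are obtained by exhibiting many strictly complementary solutions of the KKT system of \eqref{plp}. Strict complementarity is preserved by small changes of the data, and this allows us to carry out the computations in limiting cases.

\subsection{Strictly Optimal Bases and Shadows}

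\begin{definition}\label{def}
A set $B$ of $d$ constraints of \eqref{plp} is a \emph{strictly optimal basis at $\tau$} when:
\begin{enumerate}
\item[(i)] the normals $v_i$, $i\in B$, are linearly independent, so that there is a unique point $x^B$ at which all constraints in $B$ have zero slack;
\item[(ii)] every other constraint has positive slack at $x^B$;
\item[(iii)] $c+\tau c'=\sum_{i\in B}\lambda_iv_i$ with $\lambda_i>0$ for all $i\in B$.
\end{enumerate}
We say that the program \emph{visits} $B$ when this holds for some $\tau\in\R$.
\end{definition}

\begin{proposition}\label{shadow}
If \eqref{plp} visits $s\ge1$ bases, then $M_d(n+1)\ge s$.
\end{proposition}

\begin{proof}
Let $B$ be strictly optimal at $\tau$. For every feasible $x$,
\[
(c+\tau c')^\top(x-x^B)=\sum_{i\in B}\lambda_i(a_i+v_i^\top x)\ge0,
\]
with equality only if $x=x^B$. Hence the image of $x^B$ is a vertex of the shadow, and no other feasible point has the same image. By (ii), different bases give different points, and therefore different vertices of the shadow.

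By (i) and (ii), the feasible set has nonempty interior. To make it bounded, fix a visited basis $B_0$ and add the constraint $\sum_{i\in B_0}(a_i+v_i^\top x)\le R$, with $R$ so large that it is strictly satisfied at all $s$ points $x^B$. The result is a $d$-polytope with at most $n+1$ facets whose shadow retains the $s$ vertices.
\end{proof}

\subsection{Axial Programs and Delaunay Triangulations}

\begin{definition}
Problem \eqref{plp} is \emph{axial} when its objective is $x_1+\tau x_2$ and each constraint is a positive multiple of one of the form
\begin{equation}\label{axial}
q_x(z_i)+u_i^\top\bar x\ge0,\qquad z_i\in\R,\ u_i\in\R^{d-2}.
\end{equation}
\end{definition}

The normal of \eqref{axial} is $(1,z_i,u_i)$. Thus, for constraints written in this form, condition (iii) reads
\begin{equation}\label{kkt}
\sum_{i\in B}\lambda_i=1,\qquad \sum_{i\in B}\lambda_iz_i=\tau,\qquad \sum_{i\in B}\lambda_iu_i=0,\qquad \lambda>0.
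\end{equation}
Since $\tau$ is free, it is enough to find positive multipliers that satisfy the third equation, and then to normalize them.

\begin{proposition}\label{delaunay}
Suppose that an axial program in $\R^d$ with $n$ constraints visits $s$ bases. Then there are $n$ points in $\R^{d-1}$ and a line that meets the interiors of at least $s$ full-dimensional simplices of their Delaunay triangulation.
\end{proposition}

\begin{proof}
Write the constraints as in \eqref{axial} and let $P_i:=(z_i,\varepsilon u_i)$, with $\varepsilon>0$. For $x\in\R^d$, define a function of $(z,w)\in\R\times\R^{d-2}$ by
\[
\phi_x(z,w):=z^2+\|w\|^2+x_1+x_2z+\varepsilon^{-1}\bar x^\top w.
\]
Then
\[
\phi_x(P_i)=q_x(z_i)+u_i^\top\bar x+\varepsilon^2\|u_i\|^2.
\]
The constraints $\phi_x(P_i)\ge0$ therefore differ from \eqref{axial} only in their constant terms, and only by $O(\varepsilon^2)$. For small $\varepsilon$, each of the $s$ bases $B$ still satisfies (i) and (ii). That is, for some $x$ the function $\phi_x$ vanishes at the affinely independent points $P_i$, $i\in B$, and is positive at all other $P_i$. The zero set of $\phi_x$ is then the circumsphere of these $d$ points, and all other points lie strictly outside it. So the $d$ points span a Delaunay simplex. By \eqref{kkt}, this simplex contains a point $(\tau,0)$ of the first coordinate axis in its interior. These properties survive a small perturbation that puts the points in general position.
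\end{proof}

\section{Constructions and Lower Bounds}

We first treat dimension four. We then show that the four-dimensional program can be attached to an arbitrary parametric program in such a way that the numbers of visited bases essentially multiply.

\subsection{A Program in Dimension Four}

Fix integers $N$ and $H$ with $1\le H\le N-2$, and a number $T>1$. Consider the axial program
\begin{equation}\label{four}
\begin{array}{lll}
\mbox{Minimize}&x_1+\tau x_2,\\[1mm]
\mbox{subject to}&p_l(x):=q_x(l)+T^{2l}x_3+T^{l}x_4\ge0,&l=1,\dots,N,\\[1mm]
&h_r(x):=q_x(r+\tfrac12)-x_3-T^{-r-3/2}x_4\ge0,&r=1,\dots,H.
\end{array}
\end{equation}
A triple of integers $(r,i,j)$ is called \emph{admissible} when
\[
1\le r\le H,\qquad i\in\{r,r+1\},\qquad i<j<N.
\]
With it we associate the set of constraints
\[
B(r,i,j):=\{h_r,\,p_i,\,p_j,\,p_{j+1}\}.
\]
Different admissible triples give different sets.

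\begin{theorem}\label{thm4}
If $T$ is large enough in terms of $N$, then \eqref{four} visits $B=B(r,i,j)$ for every admissible triple, and $x_1^B>0$. Consequently, for every $n\ge4$ there is an axial program in $\R^4$ with $n$ constraints that visits at least $\lfloor(n-2)^2/3\rfloor$ bases.
\end{theorem}

\begin{proof}
There are finitely many admissible triples, so in Steps 1--3 we may fix one of them and let $T\to\infty$.

{\bf Step 1.} We verify condition (i) of Definition \ref{def} and locate $x^B$. Substitute
\[
x_3=\alpha T^{-2j-1},\qquad x_4=\beta T^{-j}.
\]
The slacks become
\begin{align}
p_l&=q_x(l)+\alpha T^{2(l-j)-1}+\beta T^{l-j},\label{pl}\\
h_{r'}&=q_x(r'+\tfrac12)-\alpha T^{-2j-1}-\beta T^{-j-r'-3/2}.\label{hr}
\end{align}
Consider $h_r=0$, $p_i=0$, $p_j=0$ and $T^{-1}p_{j+1}=0$ as a linear system in $(x_1,x_2,\alpha,\beta)$. Because $i<j$, its coefficients converge as $T\to\infty$, and the limiting system is
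\[
q_x(r+\tfrac12)=0,\qquad q_x(i)=0,\qquad q_x(j)+\beta=0,\qquad \alpha+\beta=0.
\]
As $i\ne r+\frac12$, this system has the unique solution
\[
q_x(z)=\hat q(z):=(z-i)(z-r-\tfrac12),\qquad \alpha=-\beta=\hat q(j).
\]
Hence the original system is nonsingular for large $T$, which is (i), and its solution converges to the one just found. In particular, $x_1^B\to\hat q(0)=i(r+\frac12)>0$.

{\bf Step 2.} We verify condition (ii). The two roots of $\hat q$ are consecutive elements of $\frac12\mathbb Z$, so $\hat q$ is positive at every other element of $\frac12\mathbb Z$. There are three kinds of constraints outside $B$.

{\bf Case 1:} $h_{r'}$ with $r'\ne r$. By \eqref{hr}, the slack tends to $\hat q(r'+\frac12)>0$.

{\bf Case 2:} $p_l$ with $l<j$ and $l\ne i$. Both powers of $T$ in \eqref{pl} tend to zero, so the slack tends to $\hat q(l)>0$.

{\bf Case 3:} $p_l$ with $l\ge j+2$. Here $2(l-j)-1>l-j>0$. By \eqref{pl}, the slack divided by $T^{2(l-j)-1}$ tends to the limit of $\alpha$, which is $\hat q(j)>0$.

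Thus (ii) holds for large $T$.

{\bf Step 3.} We verify condition (iii). Since $i\le r+1$ and $j+1\ge r+2$, we have
\[
T^{-j-1}<T^{-r-3/2}<T^{-i}.
\]
The middle number is thus interior to the convex hull of $T^{-i}$, $T^{-j}$ and $T^{-j-1}$. So there are positive weights $\theta_i,\theta_j,\theta_{j+1}$ with
\begin{equation}\label{theta}
\sum_l\theta_l=1,\qquad \sum_l\theta_lT^{-l}=T^{-r-3/2},
\end{equation}
where $l$ runs over $\{i,j,j+1\}$. Give $h_r$ a multiplier $\lambda_h>0$, and give $p_l$ the multiplier
\begin{equation}\label{lambda}
\lambda_l:=\lambda_h\theta_lT^{-2l}.
\end{equation}
By \eqref{theta},
\[
\sum_l\lambda_l\,(T^{2l},T^l)-\lambda_h\,(1,T^{-r-3/2})=0.
\]
This is the third equation of \eqref{kkt}. The first determines $\lambda_h$ and the second determines $\tau$. Hence $B$ is visited.

{\bf Step 4.} It remains to count. For a given $r$, there are $N-1-r$ admissible triples with $i=r$ and $N-2-r$ with $i=r+1$. Their total number is
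\[
\sum_{r=1}^H(2N-3-2r)=H(2N-H-4).
\]
Given $n\ge4$, let $H$ be the integer nearest to $(n-2)/3$ and let $N:=n-H$. Then $1\le H\le N-2$, and the total equals
\[
\frac{(n-2)^2-(n-2-3H)^2}{3}=\Big\lfloor\frac{(n-2)^2}{3}\Big\rfloor,
\]
because $|n-2-3H|\le1$.
\end{proof}

\begin{remark}
The triples with $j>H+1$ form a product pattern, in which about $2H$ slow pairs $\{h_r,p_i\}$ are combined with about $N-H$ fast pairs $\{p_j,p_{j+1}\}$. They contribute $2H(N-H)+O(n)$ bases, which is at most $n^2/4+O(n)$ for any choice of $H$. The improvement comes from the $H^2+O(n)$ triples with $j\le H+1$, in which the fast constraints are ones that are slow elsewhere on the path.
\end{remark}

\subsection{Programs in Higher Even Dimension}

Each basis of \eqref{four} is optimal on an interval of values of $\tau$. For most bases, as $\tau$ crosses this interval, nearly all of the weight in \eqref{theta} passes between the indices $j$ and $j+1$. These indices have opposite parity, so a deformation with alternating signs turns this motion into a full sweep of the parameter of a second program.

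\begin{theorem}\label{product}
Suppose that a program of the form \eqref{plp} in $\R^d$ with $n_2$ constraints visits $s\ge1$ bases. Then for every $n_1\ge4$ there is an axial program in $\R^{d+4}$ with $n_1+n_2$ constraints that visits at least
\[
\frac{(n_1-1)(n_1-4)}{3}\,s
\]
bases.
\end{theorem}

\begin{proof}
{\bf Step 1.} We define the program. Write the given one as
\begin{equation}\label{inner}
\mbox{Minimize }(g+\rho g')^\top y,\quad\mbox{subject to }b_m+w_m^\top y\ge0,\quad m=1,\dots,n_2.
\end{equation}
By (i) and (ii), it has a point at which all slacks are positive. After translating $y$, we may therefore assume that $b_m>0$ for all $m$. After multiplying $g'$ by a large number, we may also assume that every visited basis $C$ is strictly optimal at some $\rho_C\in(-\frac12,\frac12)$. Let $y^C$ and $\mu^C>0$ be the corresponding point and multipliers.

Choose $H$, $N$ and $T\ge16$ as in Theorem \ref{thm4} with $n=n_1$, and keep them fixed. For $\delta>0$, consider the following program in $(x,y)\in\R^4\times\R^d$:
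\begin{equation}\label{big}
\begin{array}{lll}
\mbox{Minimize}&x_1+\tau x_2,\\[1mm]
\mbox{subject to}&p_l(x)+\delta(-1)^lT^{2l}g'^\top y\ge0,&l=1,\dots,N,\\[1mm]
&h_r(x)-\delta g^\top y\ge0,&r=1,\dots,H,\\[1mm]
&b_mx_1+w_m^\top y\ge0,&m=1,\dots,n_2.
\end{array}
\end{equation}
It is axial, because $x_1=q_x(0)$ and $b_m>0$.

Fix a basis $C$ visited by \eqref{inner}, and let $B=B(r,i,j)$ for an admissible triple with $j\ge r+2$. We show that \eqref{big} visits $B\cup C$ for all sufficiently small $\delta>0$. As there are finitely many such pairs, one value of $\delta$ then serves all of them.

{\bf Step 2.} We verify conditions (i) and (ii). For $\delta=0$, the equations of $B\cup C$ are block triangular with nonsingular diagonal blocks, and their solution is
\[
x=x^B,\qquad y=x_1^B\,y^C.
\]
The slacks of the first two groups of constraints are those of \eqref{four} at $x^B$. The slacks of the third group are those of \eqref{inner} at $y^C$, multiplied by $x_1^B>0$. Hence (i) and (ii) hold for $\delta=0$, and by continuity for small $\delta$.

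{\bf Step 3.} We show that there is a positive solution $\theta$ of \eqref{theta} with
\begin{equation}\label{rho}
\rho(\theta):=-\sum_l(-1)^l\theta_l=\rho_C.
\end{equation}
Since $j\ge r+2$, we have
\[
T^{-j-1}<T^{-j}<T^{-r-3/2}<T^{-i}.
\]
The nonnegative solutions of \eqref{theta} thus form a segment whose endpoints have supports $\{i,j\}$ and $\{i,j+1\}$, and whose other points are positive. On the whole segment,
\[
\theta_i\le T^{i-r-3/2}\le T^{-1/2}\le\tfrac14.
\]
At the first endpoint, $(-1)^{j+1}\rho(\theta)\ge\theta_j-\theta_i\ge\frac12$. At the second, $(-1)^{j}\rho(\theta)\ge\theta_{j+1}-\theta_i\ge\frac12$. Therefore $\rho$ takes every value of $(-\frac12,\frac12)$ in the relative interior of the segment, and \eqref{rho} has a positive solution.

Let $\lambda^0>0$ and $\tau$ be obtained from this $\theta$ through \eqref{lambda} and \eqref{kkt}.

{\bf Step 4.} We verify condition (iii) at this value of $\tau$. Give the constraints in $B$ multipliers $\lambda$, and those in $C$ multipliers $\delta\mu$. Let $V_B$ be the $4\times4$ matrix whose columns are the normals of $B$ in \eqref{four}. After dividing the $y$-components by $\delta$, the equations in (iii) are
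\begin{align*}
V_B\lambda+\delta\Big(\sum_{m\in C}\mu_mb_m\Big)e_1&=(1,\tau,0,0)^\top,\\
\sum_{m\in C}\mu_mw_m&=\lambda_hg-\sum_l(-1)^lT^{2l}\lambda_l\,g'.
\end{align*}
For $\delta=0$, this square system in $(\lambda,\mu)$ is block triangular and nonsingular. Its first line gives $\lambda=\lambda^0$. By \eqref{lambda} and \eqref{rho}, the right-hand side of the second line is then $\lambda^0_h(g+\rho_Cg')$, so that $\mu=\lambda_h^0\mu^C$. This solution is positive, and hence so is the solution for small $\delta>0$. Thus $B\cup C$ is visited.

{\bf Step 5.} We count the pairs $(B,C)$. The only admissible triples with $j<r+2$ are the $H$ triples $(r,r,r+1)$. Since $H\le(n_1-1)/3$, the number of choices for $B$ is at least
\[
\frac{(n_1-2)^2-1}{3}-\frac{n_1-1}{3}=\frac{(n_1-1)(n_1-4)}{3}.
\]
There are $s$ choices for $C$, which gives the stated bound.
\end{proof}

We can now prove the bound \eqref{new} and its counterpart for Delaunay triangulations.

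\begin{theorem}\label{main}
Fix $k\ge2$. Each of the following can be as large as
\[
\Big(\frac43\Big)^{\lfloor k/2\rfloor}\frac{n^k}{k^k}-O(n^{k-1}):
\]
\begin{enumerate}
\item[(a)] the number of bases visited by a program \eqref{plp} in $\R^{2k}$ with at most $n$ constraints;
\item[(b)] the number of vertices of a planar shadow of a $2k$-polytope with at most $n$ facets;
\item[(c)] the number of full-dimensional simplices of a Delaunay triangulation of at most $n$ points in $\R^{2k-1}$ whose interiors are met by one line.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\nu:=\lfloor(n-1)/k\rfloor$, and assume that $\nu\ge3$. If $k$ is even, start with the program of Theorem \ref{thm4} with $2\nu$ constraints. It visits at least $\frac43\nu^2-O(\nu)$ bases. If $k$ is odd, start with the axial program in $\R^2$ whose constraints are $q_x(l)\ge0$, $l=1,\dots,\nu$. It visits the $\nu-1$ bases $\{l,l+1\}$, with $q_x(z)=(z-l)(z-l-1)$ and $\tau=l+\frac12$.

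Now apply Theorem \ref{product} with $n_1=2\nu$ until the dimension is $2k$. Each application multiplies the lower bound by $\frac43\nu^2-O(\nu)$. The final program is axial, has $k\nu\le n-1$ constraints, and visits at least
\[
\Big(\frac43\Big)^{\lfloor k/2\rfloor}\nu^k-O(\nu^{k-1})
\]
bases. This proves (a). Statements (b) and (c) follow from Propositions \ref{shadow} and \ref{delaunay}.
\end{proof}

\begin{remark}
In the lowest dimension the bounds are explicit. Theorem \ref{thm4} and Proposition \ref{delaunay} give, for every $n\ge4$, a set of $n$ points in $\R^3$ and a line that crosses at least $\lfloor(n-2)^2/3\rfloor$ of their Delaunay tetrahedra. Proposition \ref{shadow} gives $M_4(n)\ge\lfloor(n-3)^2/3\rfloor$ for $n\ge5$.
\end{remark}

\section{Conclusion}

We have shown that deformed products of polygons do not have the largest possible shadows in any even dimension $d\ge4$, even to leading order, and that the factor by which they can be beaten grows exponentially with $d$. The examples can be realized as Delaunay triangulations of points lying close to a line. The exact constant remains open. In dimension four the present bounds are
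\[
\frac13\ \le\ \liminf_{n\to\infty}\frac{M_4(n)}{n^2}\ \le\ \limsup_{n\to\infty}\frac{M_4(n)}{n^2}\ \le\ \frac12.
\]
Any upper bound below $1/2$ would separate shadows from monotone paths in the leading term, by \cite{Pfeifle}.

\begin{thebibliography}{99}
\bibitem{AZ} N. Amenta and G. M. Ziegler. Deformed products and maximal shadows of polytopes. In \emph{Advances in Discrete and Computational Geometry}, Contemporary Mathematics 223, pages 57--90. American Mathematical Society, 1999.
\bibitem{Borgwardt} K. H. Borgwardt. \emph{The Simplex Method: A Probabilistic Analysis}. Springer, 1987.
\bibitem{GS} S. Gass and T. Saaty. The computational algorithm for the parametric objective function. \emph{Naval Research Logistics Quarterly}, 2:39--45, 1955.
\bibitem{Goldfarb} D. Goldfarb. On the complexity of the simplex method. In \emph{Advances in Optimization and Numerical Analysis}, pages 25--38. Kluwer, 1994.
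\bibitem{KM} V. Klee and G. J. Minty. How good is the simplex algorithm? In \emph{Inequalities III}, pages 159--175. Academic Press, 1972.
\bibitem{McMullen} P. McMullen. The maximum numbers of faces of a convex polytope. \emph{Mathematika}, 17:179--184, 1970.
\bibitem{Murty} K. G. Murty. Computational complexity of parametric linear programming. \emph{Mathematical Programming}, 19:213--219, 1980.
\bibitem{Pfeifle} J. Pfeifle. Long monotone paths on simple 4-polytopes. \emph{Israel Journal of Mathematics}, 150:333--355, 2005.
\bibitem{PZ} J. Pfeifle and G. M. Ziegler. On the monotone upper bound problem. \emph{Experimental Mathematics}, 13:1--11, 2004.
\bibitem{Shewchuk} J. R. Shewchuk. Stabbing Delaunay tetrahedralizations. \emph{Discrete \& Computational Geometry}, 32:339--343, 2004.
\bibitem{ST} D. A. Spielman and S.-H. Teng. Smoothed analysis of algorithms: why the simplex algorithm usually takes polynomial time. \emph{Journal of the ACM}, 51:385--463, 2004.
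\end{thebibliography}

\end{document}
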